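\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{observation}[theorem]{\bf Observation}

\begin{document}

\title{A characterization of Hamiltonian direct products of many graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Two vertices of the direct product $G_1\times\cdots\times G_k$ are adjacent if they
are adjacent in every coordinate. We prove that every connected direct product of four or more
$d$-regular graphs is Hamiltonian. For regular factors of different degrees we determine the
number of factors that guarantees a Hamilton cycle, up to an additive constant. We also prove
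that a direct product of at least $4n$ graphs, each with between $2$ and $n$ vertices, is
Hamiltonian if and only if it is 1-tough. We express this condition, and the existence of a
perfect matching, in terms of the factors. This answers the question of Geisler on Hamilton
cycles and perfect matchings in direct products of high dimension.
\end{abstract}

\section{Introduction}

Zaks asked in \cite{zaks} whether every nontrivial connected graph has a Hamiltonian strong
power. Bermond, Germa and Heydemann \cite{bgh} proved that it does. Later Kr\'al' and Stacho
\cite{ks} showed that $(\ln 2+o(1))\Delta$ nontrivial connected factors of maximum degree at
most $\Delta$ always suffice, and that this is asymptotically best possible. For the Cartesian
product, Diskin and Geisler \cite{dg} proved that a product of sufficiently many nontrivial
connected regular graphs of bounded order has a matching that misses at most one vertex, and
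Geisler \cite{geisler} proved that such a product is Hamiltonian. In
\cite[Section 4]{geisler} she asks about direct products of high dimension, in particular about
their expansion, perfect matchings and Hamilton cycles.

The Cartesian and the strong product are covered by copies of each factor, and cycles can be
joined along these copies. In the direct product, fixing a coordinate gives an independent set.
Moreover, a direct product of nontrivial connected graphs is connected if and only if at most
one factor is bipartite \cite{we}. The earlier work we know of concerns Hamiltonian factors or
special families. Gravier \cite{gravier} determined when the direct product of two Hamiltonian
graphs is Hamiltonian, and Hamilton decompositions were studied for products of cycles, complete
graphs and circulants, see \cite{bbpy,jha,ps}. In this article we answer Geisler's question for
Hamilton cycles and for perfect matchings, with arbitrary factors of bounded order. For regular
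factors no bound on the order is needed.

We use the following definitions. Graphs are finite and simple, while multigraphs may have
parallel edges. We write $[m]=\{1,\ldots,m\}$, and $N(S)$ is the set of all vertices with a
neighbor in $S$. The {\em direct product} $G_1\times\cdots\times G_k$ has vertex set
$V(G_1)\times\cdots\times V(G_k)$, and $x$ is adjacent to $y$ if $x_iy_i\in E(G_i)$ for all $i$.
The product of $k$ copies of $G$ is denoted by $G^k$. A graph $G$ is {\em 1-tough} if it is
connected and $G-S$ has at most $|S|$ components for every nonempty $S\subseteq V(G)$. It is
{\em 2-bicritical} if $|N(I)|>|I|$ for every nonempty independent set $I$, see \cite{berge,pull}.
A {\em shift} of $G$ is a permutation $\sigma$ of $V(G)$ such that $x$ is adjacent to $\sigma x$
for every $x$. We say that $\sigma$ {\em uses} the edges $\{x,\sigma x\}$.
Our first theorem is proved in Section \ref{regular}.

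\begin{theorem}\label{four}
Let $k\geq 4$ and let $G_1,\ldots,G_k$ be connected regular graphs of degree at least $2$, at
most one of them bipartite. Suppose that $G_1$ has the largest degree $\Delta$. If
$$\Delta\leq |V(G_4)|\cdots|V(G_k)|\,,$$
then $G_1\times\cdots\times G_k$ is Hamiltonian.
\end{theorem}

The inequality always holds when the degrees are equal. Thus $G^4$ is Hamiltonian for every
connected nonbipartite regular graph $G$, even if $G$ has bridges or has no 2-factor. More
generally, if all degrees lie between $\delta\geq 2$ and $\Delta$, then a connected product of
$k$ regular graphs is Hamiltonian whenever
$$k\geq 3+\log_{\delta+1}\Delta\,.$$
For odd $\Delta$ this fails if $k<1+\log_{\delta+1}\Delta$. Indeed, take $\Delta$ copies of a
connected graph on $\Delta+2$ vertices in which one vertex has degree $\Delta-1$ and the others
have degree $\Delta$. Join a new vertex $c$ to the vertices of degree $\Delta-1$, and call the
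resulting $\Delta$-regular graph $G$. Deleting from $G\times K_{\delta+1}^{k-1}$ the
$(\delta+1)^{k-1}<\Delta$ vertices with first coordinate $c$ leaves at least $\Delta$ components.
(The same obstruction occurs for Cartesian products in \cite{bp}.)

In Section \ref{general} we drop regularity and obtain a complete characterization.

\begin{theorem}\label{tough}
Let $G_1,\ldots,G_k$ be graphs with at least $2$ and at most $n$ vertices, where $k\geq 4n$.
The following are equivalent.
\begin{itemize}
\item[(i)] $G_1\times\cdots\times G_k$ is Hamiltonian.
\item[(ii)] $G_1\times\cdots\times G_k$ is 1-tough.
\item[(iii)] All factors are connected, all but at most one are 2-bicritical, and every nonempty
independent set $I$ of every factor $G$ satisfies
\begin{equation}\label{hall}
|N(I)|>|I|\quad\text{or}\quad |N(I)|=|I|=|V(G)|/2\,.
\end{equation}
\end{itemize}
\end{theorem}

In particular, $G^k$ is Hamiltonian for some $k\geq 2$ if and only if $G$ is connected and
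2-bicritical, and then it is Hamiltonian for all $k\geq 4|V(G)|$ (Corollary \ref{powers}).
A linear number of factors is necessary here. Let $G$ consist of $(n-1)/2$ triangles with one
common vertex $c$. This graph is connected and 2-bicritical. Deleting from $G^k$ the
$n^k-(n-1)^k$ vertices with some coordinate equal to $c$ leaves $(n-1)^k/2$ components. If
$k\leq 2(n-1)/5$, then $(n/(n-1))^k<e^{2/5}<3/2$, so $G^k$ is not Hamiltonian.
Perfect matchings are characterized in Corollary \ref{matching}.

\section{The product of regular graphs}
\label{regular}

A {\em frame} is a bipartite graph $B$ with sides $X$ and $X'$, together with a perfect matching,
which we regard as a bijection $\tau:X\to X'$. The digraph $D(B)$ has vertex set $X$, and it has
an arc $u\to v$ if $u\neq v$ and $u$ is adjacent to $\tau v$. A permutation $\alpha$ of $X$ is
{\em admissible} if each of its nontrivial cycles is a directed cycle of $D(B)$. Equivalently,
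$\tau\alpha$ is a perfect matching of $B$. We regard a directed cycle, possibly of length two, as
an admissible permutation that fixes all other points. K\"onig's edge coloring theorem gives the
following observation.

\begin{observation}\label{konig}
If the frame $B$ is connected and $(m+1)$-regular, $m\geq 1$, then the arcs of $D(B)$ are
partitioned by $m$ admissible permutations without fixed points. In particular, $D(B)$ is
strongly connected.
\end{observation}

The {\em double cover} of $G$ is the bipartite graph $G\times K_2$. We identify both of its sides
with $V(G)$, so that its perfect matchings are the shifts of $G$.

\begin{observation}\label{involution}
Let $B$ be the double cover of $G$ with a shift $\tau$. If $D(B)$ has a directed cycle, then $G$
has a shift whose square is not the identity.
\end{observation}

\proof Let $\alpha$ be a directed cycle through a vertex $u$, and suppose that the shifts $\tau$
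and $\tau\alpha$ are both involutions. Then $\tau\alpha\tau^{-1}=\alpha^{-1}$. Hence
$\tau u=\alpha^cu$ for some $c$, and $\tau\alpha^iu=\alpha^{c-i}u$ for all $i$. If $c=2i$ then
$\tau$ fixes $\alpha^iu$, and if $c=2i+1$ then $\tau\alpha$ fixes $\alpha^iu$. But a shift has no
fixed points. \qed

Let $B_1,\ldots,B_r$ be frames with matchings $\tau_i:X_i\to X_i'$. We call
$Z=X_1\times\cdots\times X_r$ their {\em box}, and we let $\tau$ act on $Z$ coordinatewise. The
bipartite graph $B_1\otimes\cdots\otimes B_r$ has sides $Z$ and $X_1'\times\cdots\times X_r'$,
and two vertices on opposite sides are adjacent if they are adjacent in every coordinate.

A {\em line in direction $i$} is a subset of $Z$ obtained by fixing all coordinates except the
$i$-th. A {\em line system} $\Lambda$ assigns to each line, in each direction $i$, an admissible
permutation of $X_i$. These permutations act on their lines, and those in direction $i$ together
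form a permutation $A_i$ of $Z$. We also regard $\Lambda$ as the graph on $Z$ in which $z$ is
joined to $A_iz$ whenever $A_iz\neq z$. Components and unions of line systems refer to these
graphs. The plan is to turn a connected line system into a Hamilton cycle, and then to construct
connected line systems.

The {\em network} $F$ of $\Lambda$ is the following multigraph on $Z\times\{0,\ldots,r\}$. For
every $z\in Z$ and $i\in[r]$ it has a {\em straight} edge $(z,i-1)(z,i)$ and a second edge
$(z,i-1)(A_iz,i)$. The path of straight edges from $(z,0)$ to $(z,r)$ is the {\em strand} of $z$.
An edge between levels $i-1$ and $i$ is an {\em upper} edge at its end on level $i-1$, and a
{\em lower} edge at its other end.

\begin{observation}\label{network}
Let $F$ be the network of a connected line system.
\begin{itemize}
\item[(i)] If $(z^0,0),(z^1,1),\ldots,(z^r,r)$ is a path in $F$, then $z^0$ is adjacent to
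$\tau z^r$ in $B_1\otimes\cdots\otimes B_r$.
\item[(ii)] $F$ is connected. It remains connected if we delete the edges of the strands of a set
of points, no two of which lie on a common line.
\end{itemize}
\end{observation}

\proof In (i), the $i$-th coordinate can change only in the $i$-th step, where an admissible
permutation is applied to it. For (ii), contracting the strands shows that $F$ is connected. For
a line $L$ in direction $i$, the edges between $L\times\{i-1\}$ and $L\times\{i\}$ form a
2-regular multigraph. These multigraphs partition $E(F)$, and each loses at most one edge. So
every deleted edge lies on a cycle with no other deleted edge. \qed

We need a special case of a theorem of Kotzig \cite{kotzig}, and include its short proof.

\begin{lemma}\label{euler}
Let $M$ be a connected loopless multigraph in which the edges at each vertex are divided into two
classes of equal size. Then $M$ has a closed Euler tour that changes class at each passage
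through a vertex.
\end{lemma}

\proof At each vertex pair the edges of one class with those of the other. This partitions $E(M)$
into closed trails. If there is more than one trail, then two of them pass through a common
vertex, using pairs $(a,b)$ and $(a',b')$ with $a,a'$ in the same class. The pairs $(a,b')$ and
$(a',b)$ merge these trails. Repeat until one trail is left. \qed

For $r=2$, such an exchange at the middle level of $F$ takes place in a complete bipartite graph
with sides $N(x)\times\{y\}$ and $\{x\}\times N(y)$. These are the subgraphs in which
\v Spacapan \cite{spacapan} counts the edges of a cut of a direct product.

\begin{lemma}\label{bipartite}
If the box $Z$ of $B_1,\ldots,B_r$ has a connected line system and $|Z|\geq 2$, then
$B_1\otimes\cdots\otimes B_r$ is Hamiltonian.
\end{lemma}

\proof Apply Lemma \ref{euler} to $F$. On levels $1,\ldots,r-1$ the classes are the two lower and
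the two upper edges. On levels $0$ and $r$ the degrees are $2$ and the classes are single edges.
The tour runs back and forth between levels $0$ and $r$, turns only there, and visits each vertex
of these two levels once. By Observation \ref{network}(i) this gives a Hamilton cycle. \qed

The next lemma is needed when no factor is bipartite.

\begin{lemma}\label{main}
Let $H=H_1\times\cdots\times H_r$. Fix a shift of each $H_i$, and suppose that the box $Z=V(H)$
of the double covers has a connected line system. Let $\sigma,\rho_1,\ldots,\rho_t$ be shifts of
a graph $G$ such that the edges they use form a connected spanning subgraph. Suppose that the
coordinates of $Z$ are divided into three nonempty groups, $Z=Y\times W\times T$, where
$$|Y|\geq t+2,\qquad |T|\geq t,\qquad \tau^2w\neq w~\text{ for some }w\in W\,.$$
Then $G\times H$ is Hamiltonian.
\end{lemma}

\proof We first choose points $z_j=(y_j,w,u_j)$, $j\in[t]$. Take distinct $u_1,\ldots,u_t\in T$.
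Choose $y_1,\ldots,y_t$ in turn so that, for all $i<j$, we have $y_j\neq y_i$,
$(y_j,u_j)\neq(\tau y_i,\tau u_i)$ and $(y_i,u_i)\neq(\tau y_j,\tau u_j)$. At most $t+1$ values
are excluded at each step. Put $R=\{z_1,\ldots,z_t\}$. Since $\tau$ changes every coordinate, any
two of the $2t$ points $z_j,\tau z_j$ differ in at least two coordinates. In particular
$R\cap\tau R=\emptyset$, and $R\cup\tau R\neq Z$. By the choice of $w$ we also have
$R\cap\tau^2R=\emptyset$.

Write each cycle of $\sigma$ as $(x_0,x_1,\ldots,x_{\ell-1})$, and call $x_i$ a {\em hub} if $i$
is odd. Every arc $x\to\sigma x$ has exactly one end that is a hub, except the arcs
$x_{\ell-1}\to x_0$ with $\ell$ odd, which have none. We define a multigraph $M_0$ that contains
the vertices of $G\times H$, which we call {\em real}. For each hub $h$ take a copy $F_h$ of the
network, and identify its vertex $(z,r)$ with the real vertex $(h,\tau z)$. Its other vertices are
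{\em auxiliary}. For every arc $x\to\sigma x$ and every $z\in Z$ add one edge as follows.
\begin{itemize}
\item[(a)] If $\sigma x$ is a hub, join $(x,z)$ to the vertex $(z,0)$ of $F_{\sigma x}$.
\item[(b)] If $x$ is a hub, join $(\sigma x,z)$ to the vertex $(z,0)$ of $F_x$.
\item[(c)] Otherwise join $(x,z)$ to $(\sigma x,\tau z)$.
\end{itemize}
Edges of types (a) and (b) count as lower edges at their ends on level $0$. Every real vertex now
has degree $2$, and every auxiliary vertex has two lower and two upper edges.

Let $a_j(x)=\tau^2z_j$ if $x$ is a hub, and $a_j(x)=z_j$ otherwise. For every $j\in[t]$ and
$x\in V(G)$ we delete the edges of a path between $(x,a_j(x))$ and $(\sigma x,\tau z_j)$. According
to the type of the arc $x\to\sigma x$, this path consists of
\begin{itemize}
\item[(a)] the edge of this arc at $(x,z_j)$ and the strand of $z_j$ in $F_{\sigma x}$;
\item[(b)] the edge of this arc at $(\sigma x,\tau z_j)$ and the strand of $\tau z_j$ in $F_x$;
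\item[(c)] the edge $(x,z_j)(\sigma x,\tau z_j)$.
\end{itemize}
These paths are edge-disjoint. Then, for all $j$ and $x$, we add the {\em new} edge
$$(x,a_j(x))(\rho_jx,\tau z_j)\,.$$
It is an edge of $G\times H$, because both $z_j$ and $\tau^2z_j$ are adjacent to $\tau z_j$. Call
the resulting multigraph $M$. Since $\sigma$ and $\rho_j$ are permutations, every real vertex
still has degree $2$. Every auxiliary vertex still has as many lower as upper edges.

We claim that $M$ is connected. Each $F_h$ has lost exactly the strands of $R\cup\tau R$, so it
remains connected by Observation \ref{network}(ii). Let $C=(x_0,\ldots,x_{\ell-1})$ be a cycle of
$\sigma$. The networks of consecutive hubs $x_{i-1}$ and $x_{i+1}$ are joined through $(x_i,z)$
for any $z\notin R\cup\tau R$. So the networks of all hubs of $C$ lie in one component $K$ of $M$.

Let $x\in C$ not be a hub. The vertex $(x,z)$ loses its edge of the arc $x\to\sigma x$ only if
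$z\in R$, and its edge of the arc $\sigma^{-1}x\to x$ only if $z\in\tau R$. Hence it keeps at
least one of them. If it keeps an edge of type (a) or (b), then it lies in $K$. Otherwise it is an
end of a surviving edge $(x_{\ell-1},z')(x_0,\tau z')$ of type (c). The first end loses its edge
of type (b) only if $z'\in\tau R$, and the second loses its edge of type (a) only if
$\tau z'\in R$. These cannot both happen, as $R\cap\tau^2R=\emptyset$. Thus $C\times Z$ lies in
$K$. Finally, the new edges join $\{x\}\times Z$ to $\{\rho_jx\}\times Z$ for all $x$ and $j$, and
the claim follows from the assumption on the shifts.

Apply Lemma \ref{euler} to $M$, with lower and upper edges as the classes at auxiliary vertices.
The tour visits every real vertex once. Between consecutive real vertices it follows a new edge,
or an edge of type (c), or, in one direction or the other, a path
$$(\sigma^{\pm1}h,z^0),\ (z^0,0),\ (z^1,1),\ \ldots,\ (z^r,r)=(h,\tau z^r)$$
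through some $F_h$. In each case the two real vertices are adjacent in $G\times H$, in the last
case by Observation \ref{network}(i). So we obtain a Hamilton cycle. \qed

We turn to the construction of connected line systems. The following lemma combines several line
systems with a connected union into a single one.

\begin{lemma}\label{slices}
Let $U$ and $P$ be boxes. Suppose that $U$ has line systems $\Lambda_0,\ldots,\Lambda_t$ whose
union is connected, and that every component of $\Lambda_0$ has at least $m$ points. Suppose that
$P$ has line systems $\Gamma_1,\ldots,\Gamma_m$ and distinct points $p_1,\ldots,p_t$ such that,
for $P^*=P\setminus\{p_1,\ldots,p_t\}$,
\begin{itemize}
\item[(A)] $P^*$ induces a connected subgraph of $\Gamma_1\cup\cdots\cup\Gamma_m$, and
\item[(B)] in every $\Gamma_i$, every $p_j$ has a neighbor in $P^*$.
\end{itemize}
Then $U\times P$ has a connected line system.
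\end{lemma}

\proof Choose $c:U\to[m]$ that takes every value on every component of $\Lambda_0$. Use
$\Gamma_{c(u)}$ on $\{u\}\times P$. Use $\Lambda_j$ on $U\times\{p_j\}$, and $\Lambda_0$ on
$U\times\{p\}$ for $p\in P^*$. This assigns a permutation to every line.

Let $L$ be a component of $\Lambda_0$. Each set $L\times\{p\}$ with $p\in P^*$ is connected, and
every $\Gamma_i$ occurs over some point of $L$. So $L\times P^*$ is connected by (A), and then
$L\times P$ is connected by (B). The edges of $\Lambda_1,\ldots,\Lambda_t$ join these sets into
one component. \qed

Regular frames have three properties that allow us to apply Lemma \ref{slices}. The first rests
on the following theorem of Hartvigsen and Kir\'aly \cite{hart,kiraly}, see also \cite{frank}.
{\em A bipartite graph $B$ has a 2-factor without 4-cycles if and only if, for every
$S\subseteq V(B)$, at most $|S|$ components of $B-S$ are isomorphic to $K_1$, $K_2$ or $C_4$.}

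\begin{lemma}\label{three}
Let $B$ be a connected $(m+1)$-regular bipartite graph with sides $X$ and $X'$, where $m\geq 1$.
\begin{itemize}
\item[(i)] If $B\neq C_4$, then for some perfect matching $\tau$ there is an admissible
permutation all of whose cycles have length at least $3$.
\item[(ii)] For every $\tau$ there are admissible permutations $\beta_0,\beta_1,\beta_2$ such
that every orbit of the group they generate has more than $m/2$ points.
\item[(iii)] If $B\neq C_4$, then for every $\tau$ the box $P=X$ has line systems
$\Gamma_1,\ldots,\Gamma_m$ and two distinct points $p_1,p_2$ that satisfy (A) and (B).
\end{itemize}
\end{lemma}

\proof (i) Let $d=m+1$. If $d=2$, then $B$ is itself a 2-factor without 4-cycles. If $d\geq 3$,
then a component $K_1$, $K_2$ or $C_4$ of $B-S$ sends $d$, $2d-2$ or $4d-8$ edges to $S$. Each of
these numbers is at least $d$, so there are at most $|S|$ such components, and again $B$ has a
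2-factor without 4-cycles. Split it into perfect matchings $\tau$ and $\tau\alpha$. Then $\alpha$
is as required.

(ii) Take a maximal family of disjoint directed cycles of length greater than $m/2$ in $D=D(B)$.
Let $\beta_0$ be their product, and let $S$ be the set of uncovered vertices. Every nonempty
$S'\subseteq S$ has a vertex with at most $m/2$ out-neighbors in $S'$. Otherwise the last vertex
of a longest directed path in $S'$ would close a cycle that could be added to the family. So we
can order $S$ as $v_1,v_2,\ldots$ in such a way that at least $m/2$ arcs go from $v_i$ to
$(X\setminus S)\cup\{v_1,\ldots,v_{i-1}\}$. Call these arcs {\em good}.

Double every arc of $D$, and replace every vertex $v$ by two tails and two heads. Distribute the
$2m$ arcs leaving $v$ equally between its tails, and the $2m$ arcs entering $v$ equally between
its heads. For $v\in S$ do this so that the first tail receives only good arcs. The result is an
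$m$-regular bipartite multigraph, which has a perfect matching. In $D$ this matching is a multiset
of arcs with two leaving and two entering every vertex. By K\"onig's theorem it splits into two
admissible permutations $\beta_1,\beta_2$. One of them contains a good arc leaving $v_i$, for each
$i$. By induction on $i$, the orbit of $v_i$ meets $X\setminus S$. Hence every orbit contains a
cycle of the family.

(iii) Here $|X|\geq 3$, and a line system is a single admissible permutation. If $D$ has a
directed Hamilton cycle, let every $\Gamma_i$ be this cycle, and let $p_1,p_2$ be consecutive on
it. Otherwise let the $\Gamma_i$ be the permutations of Observation \ref{konig}, and take a
spanning out-tree of $D$ by depth-first search. If it has two vertices without children, call them
$p_1$ and $p_2$ in the order of their discovery. If not, it is a directed Hamilton path, and we
let $p_1$ be its last vertex and $p_2$ its first. In both cases $p_1\to p_2$ is not an arc, and
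the tree remains connected when $p_1$ and $p_2$ are deleted. This gives (A). The cycle of
$\Gamma_i$ through $p_j$ is nontrivial and is not the transposition of $p_1$ and $p_2$, which
gives (B). \qed

\begin{lemma}\label{connected}
Let $r\geq 3$ and let $B_1,\ldots,B_r$ be connected regular frames of degree at least $2$, where
$B_1$ has the largest degree $\Delta$. Suppose that $B_2,B_3\neq C_4$, that $\tau_3$ is chosen as
in Lemma \ref{three}(i), and that $2|X_3|\cdots|X_r|\geq\Delta$. Then their box has a connected
line system.
\end{lemma}

\proof Put $m=\Delta-1$, $T=X_3\times\cdots\times X_r$ and $U=X_1\times T$. By Lemma \ref{slices}
and Lemma \ref{three}(iii), applied with $P=X_2$, it suffices to find line systems
$\Lambda_0,\Lambda_1,\Lambda_2$ on $U$ with a connected union, such that every component of
$\Lambda_0$ has at least $m$ points.

Take the permutation $\alpha$ of $X_3$ from Lemma \ref{three}(i), and the permutations
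$\beta_0,\beta_1,\beta_2$ of $X_1$ from Lemma \ref{three}(ii). Choose $f:X_3\to\{0,1,2\}$ that
takes all three values on every cycle of $\alpha$. In $\Lambda_0$, lines in direction $3$ receive
$\alpha$, a line in direction $1$ with $X_3$-coordinate $x$ receives $\beta_{f(x)}$, and all other
lines receive the identity. The components are the sets $K\times C$ with the remaining coordinates
fixed, where $K$ is an orbit of $\langle\beta_0,\beta_1,\beta_2\rangle$ and $C$ is a cycle of
$\alpha$. Each has at least $3|K|>m$ points.

For each $i$ let $\gamma_{i,1},\ldots,\gamma_{i,m}$ be admissible permutations, with repetitions
allowed, that contain all arcs of $D(B_i)$. Since $2|K|>m$, there is a map
$g:X_1\times[2]\to[m]$ that takes every value on $K\times[2]$, for every orbit $K$. Since
$2|T|>m$, there is a surjection $h:T\times[2]\to[m]$. For $j\in[2]$ define $\Lambda_j$ as follows.
A line in direction $i\geq 3$ with first coordinate $y$ receives $\gamma_{i,g(y,j)}$, and the line
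$X_1\times\{u\}$ receives $\gamma_{1,h(u,j)}$.

Consider $\Lambda_0\cup\Lambda_1\cup\Lambda_2$. Each set $K\times\{u\}$ lies in one component. If
$u,u'\in T$ differ only in coordinate $i$, along an arc of $D(B_i)$, then by the choice of $g$ an
edge joins $K\times\{u\}$ to $K\times\{u'\}$. So $K\times T$ lies in one component. By the choice
of $h$, every arc of $D(B_1)$ occurs on some line in direction $1$. Hence the union is connected.
\qed

\noindent{\bf Proof of Theorem \ref{four}.}
Suppose first that one factor is bipartite. Exchanging $G_2$ and $G_3$ if necessary, we may assume
that $G_2$ is nonbipartite. We then reorder $G_3,\ldots,G_k$ so that $G_3$ is nonbipartite. Let
$B_i=G_i$ for the bipartite factor, and let $B_i$ be the double cover of $G_i$ for the others. All
$B_i$ are connected, $B_2$ and $B_3$ have at least six vertices, and
$$2|X_3|\cdots|X_k|\geq|V(G_3)|\cdots|V(G_k)|\geq\Delta\,.$$
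By Lemmas \ref{connected} and \ref{bipartite}, the graph $B_1\otimes\cdots\otimes B_k$ is
Hamiltonian. It is isomorphic to $G_1\times\cdots\times G_k$.

Suppose now that no factor is bipartite. Apply Lemma \ref{connected} to the double covers of
$G_1,G_3,G_4,\ldots,G_k$, in this order. The lemma prescribes only the shift of $G_4$, so by
Observations \ref{konig} and \ref{involution} we may use a shift of $G_3$ that is not an
involution. Let $G_2$ have degree $t+1\leq\Delta$. A partition of its double cover into perfect
matchings gives shifts $\sigma,\rho_1,\ldots,\rho_t$ that use all edges of $G_2$. Put
$$Y=V(G_1),\qquad W=V(G_3),\qquad T=V(G_4\times\cdots\times G_k)\,.$$
Then $|Y|\geq\Delta+1\geq t+2$ and $|T|\geq\Delta>t$. Lemma \ref{main} with $G=G_2$ completes the
proof. \qed

\begin{remark}
A connected direct product of three $d$-regular graphs is Hamiltonian if one of them is bipartite.
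Indeed, Lemmas \ref{connected} and \ref{bipartite} apply with this factor as $B_1$ and the double
covers of the other two as $B_2$ and $B_3$. We do not know whether three factors of equal degree,
or even two, suffice in general.
\end{remark}

\section{The product of graphs of bounded order}
\label{general}

We keep the terminology of Section \ref{regular}. Without regularity, Observation \ref{konig} is
replaced by the following standard consequence of Hall's theorem (compare \cite{berge,pull}).

\begin{observation}\label{elementary}
Let $G$ be a connected graph with at least two vertices in which every nonempty independent set
satisfies \eqref{hall}. Then the edges used by shifts form a connected spanning subgraph of $G$.
If $G$ is 2-bicritical, then the digraph of its double cover is strongly connected for every
choice of the shift.
\end{observation}

\proof Let $B$ be a bipartite graph with sides $X,X'$ of equal size, such that $N(X)=X'$ and
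$|N(S)|>|S|$ for all nonempty proper subsets $S$ of $X$. By Hall's theorem $B$ has a perfect
matching. For any perfect matching $\tau$ the digraph $D(B)$ is strongly connected, because a set
$S$ with no outgoing arc satisfies $N(S)=\tau S$. So $B$ is connected. Also, every arc lies on a
directed cycle, and hence every edge of $B$ lies in a perfect matching.

If $G$ is not 2-bicritical, it has an independent set $X$ with $|N(X)|=|X|=|V(G)|/2$. By
\eqref{hall}, the edges between $X$ and $N(X)$ form such a graph $B$. It spans $G$, and each of
its perfect matchings gives a shift of $G$.

If $G$ is 2-bicritical, we take its double cover for $B$. To check the hypothesis, let $S$ be a
nonempty proper subset of $V(G)$. The set $I=S\setminus N(S)$ is independent,
$N(I)\subseteq N(S)\setminus S$, and
$$|N(S)|-|S|=|N(S)\setminus S|-|I|\,.$$
This is positive if $I\neq\emptyset$ because $G$ is 2-bicritical, and if $I=\emptyset$ because $G$
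is connected. \qed

An admissible permutation may now be forced to fix most points. To obtain large components we
adapt the folklore strategy for the hat guessing game, in which each player bets on a different
value of the sum of all colors.

\begin{lemma}\label{hats}
Let $U$ be a box with a line system whose components have at least $s$ points. Let
$B_1,\ldots,B_q$ be frames with strongly connected digraphs and $2\leq|X_i|\leq sq$. Then
$U\times X_1\times\cdots\times X_q$ has a line system whose components have at least $2s$ points.
\end{lemma}

\proof Use the given line system on every copy of $U$. Choose $f:U\to\{0,\ldots,s-1\}$ that takes
every value on each of its components, and identify each $X_i$ with a subset of $\mathbb Z_{sq}$.
A line in the direction of $X_i$ contains at most one point $(u,x_1,\ldots,x_q)$ with
\begin{equation}\label{guess}
x_1+\cdots+x_q\equiv f(u)q+i\pmod{sq}\,.
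\end{equation}
If there is such a point, assign to the line a directed cycle through $x_i$. Otherwise assign the
identity.

Let $L$ be a component in $U$ and let $x\in X_1\times\cdots\times X_q$. There are $u\in L$ and
$i\in[q]$ that satisfy \eqref{guess}. Then $(u,x)$ is joined to some $(u,x')$ with $x'\neq x$. So
the component containing $L\times\{x\}$ also contains $L\times\{x'\}$. \qed

\noindent{\bf Proof of Theorem \ref{tough}.}
Every Hamiltonian graph is 1-tough, so (i) implies (ii).

Assume (ii). The product is connected, and hence so is every factor. Let $J$ be a nonempty
independent set of the product. Deleting $N(J)$ isolates the vertices of $J$. Therefore
$|N(J)|\geq|J|$, and equality forces $J\cup N(J)$ to be the whole vertex set. If $J$ is the
preimage of an independent set $I$ of a factor, then $N(J)$ is the preimage of $N(I)$, and we
obtain \eqref{hall}. Suppose that two factors, say $G_1$ and $G_2$, have independent sets $I_1$
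and $I_2$ of the second kind in \eqref{hall}. Then
$J=I_1\times I_2\times V(G_3)\times\cdots\times V(G_k)$ satisfies $|N(J)|=|J|$ but contains only
a quarter of the vertices, a contradiction. This proves (iii).

Assume (iii). Write the product as $G\times H$, where $G$ is one factor and the $k-1$ factors of
$H$ are 2-bicritical. Each factor of $H$ has at least three vertices. By Observations
\ref{elementary} and \ref{involution}, we can fix in each of them a shift that is not an
involution, and the corresponding digraph is strongly connected. In each of these digraphs fix a
spanning tree of the underlying graph. Fix also directed cycles $\gamma_1,\ldots,\gamma_n$, with
repetitions allowed, that together contain all edges of the tree.

Let $b=\lceil\log_2n\rceil\leq n-1$. Starting from a single point, apply Lemma \ref{hats} with
$s=2^j$ and $q=\lceil n/2^j\rceil$ for $j=0,\ldots,b-1$. The number $a$ of factors of $H$ that
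this requires satisfies
$$n\leq a=\sum_{j=0}^{b-1}\lceil n/2^j\rceil<2n+b\leq 3n-1\,.$$
We obtain a box $U$ with a line system $\Lambda_0$ whose components have at least $2^b\geq n$
points. For $i\in[n]$ let $\Lambda_i$ assign to every line of $U$ the cycle $\gamma_i$ of the
corresponding factor. The union of these line systems contains the Cartesian product of the
spanning trees, so it is connected.

At least $(4n-1)-(3n-2)=n+1$ factors of $H$ remain. Let $W$ be the vertex set of one of them and
let $T$ be the box of the others, so that $|T|\geq 3^n>n$. Put $P=W\times T$. Choose a leaf $w_0$
of the tree on $W$ and distinct points $u_0,u_1,\ldots,u_n\in T$, and put $p_j=(w_0,u_j)$ for
$j\in[n]$. For $i\in[n]$ let $\Gamma_i$ assign a directed cycle through $w_0$ to the lines
$W\times\{u_j\}$, $j\in[n]$. To every other line of $P$ it assigns the cycle $\gamma_i$ of the
corresponding factor.

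Condition (B) holds because $p_j$ has a neighbor on the line $W\times\{u_j\}$. For (A), consider
the union of the $\Gamma_i$. Each set $\{w\}\times T$ with $w\neq w_0$ is connected, and these
sets are joined by the tree on $(W\setminus\{w_0\})\times\{u_0\}$. Every remaining point $(w_0,u)$
of $P^*$ is joined to one of them by the tree edge at $w_0$. By Lemma \ref{slices}, the box
$V(H)=U\times W\times T$ has a connected line system.

By Observation \ref{elementary}, there are $t=|V(G)|-1\leq n-1$ shifts $\rho_1,\ldots,\rho_t$ of
$G$ that together use all edges of some spanning tree. Let $\sigma$ be any shift of $G$. Since
$|U|,|T|\geq 3^n\geq t+2$, Lemma \ref{main} applies with $Y=U$, and (i) follows. \qed

The implications from (i) to (ii) and from (ii) to (iii) did not use the assumption $k\geq 4n$.
Applied to equal factors, the proof therefore gives the following corollary.

\begin{corollary}\label{powers}
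A graph $G$ has a Hamiltonian power $G^k$ with $k\geq 2$ if and only if $G$ is connected and
2-bicritical. In this case $G^k$ is Hamiltonian for all $k\geq 4|V(G)|$.
\end{corollary}

Let $G^*$ be the spanning subgraph of $G$ formed by the edges that are used by some shift. These
are the edges with positive weight in some fractional perfect matching of $G$.

\begin{corollary}\label{matching}
Let $G_1,\ldots,G_k$ be graphs with at least $2$ and at most $n$ vertices, where $k\geq 4n$. Then
$G_1\times\cdots\times G_k$ has a perfect matching if and only if every factor has a shift and,
for some $i$, all components of $G_i^*$ have even order.
\end{corollary}

\proof Let $M$ be a perfect matching of the product, and fix $i$. For $u,v\in V(G_i)$ let $a_{uv}$
count the vertices with $i$-th coordinate $u$ whose partner in $M$ has $i$-th coordinate $v$. All
row and column sums of $(a_{uv})$ are equal and positive. By K\"onig's theorem this matrix is a
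sum of permutation matrices, and these are shifts of $G_i$. So every factor has a shift, and $M$
lies in $G_1^*\times\cdots\times G_k^*$. If every $G_i^*$ had a component of odd order, then $M$
would match the product of these components within itself, which is impossible.

Conversely, choose a component $Q_i$ of $G_i^*$ for each $i$. It suffices to find a perfect
matching of $Q=Q_1\times\cdots\times Q_k$, which has even order. Every shift of $G_i$ restricts to
a shift of $Q_i$, so $Q$ has a shift. If some $Q_i$ is bipartite, then so is $Q$, and the
restriction of a shift to one side of $Q$ is a perfect matching.

Suppose that no $Q_i$ is bipartite. Taking the edge $\{x,\sigma x\}$ once for every $x\in V(Q_i)$
and every shift $\sigma$ of $G_i$, we obtain a regular multigraph whose underlying graph is $Q_i$.
Count its edges at a nonempty independent set $I$ of $Q_i$. We get $|N(I)|\geq|I|$, and equality
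would make the connected graph $Q_i$ bipartite with sides $I$ and $N(I)$. So every $Q_i$ is
2-bicritical. By Theorem \ref{tough}, $Q$ has a Hamilton cycle, and alternate edges of this cycle
form a perfect matching. \qed

\end{document}
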